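\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mmp}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assertion}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Precise tails of random Dirichlet series\\ without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\eta_1,\eta_2,\ldots$ be independent identically distributed centered random variables, bounded from the right, and let $\alpha\in(1/2,1]$. We find the precise asymptotics of the tail and of the density of $\sum_{k\geq1}k^{-\alpha}\eta_k$, assuming only that the series converges. The usual saddle-point approximation always holds outside a set of density zero, and this set cannot be dispensed with. We also give a necessary and sufficient condition for a closed formula which contains those of Iksanov and Wachtel. For $\alpha<1$ the general results extend to a class of unbounded summands.
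\end{abstract}

\section{Introduction and main results}

Fix $\alpha\in(1/2,1]$, and let $\eta_1,\eta_2,\ldots$ be independent and distributed as a nondegenerate random variable $\eta$ with $\me[\eta]=0$. We study the right tail of
$$S:=\sum_{k\geq1}k^{-\alpha}\eta_k .$$
Iksanov and Wachtel \cite{IW} determined $\mmp\{S>x\}$ up to a factor $1+o(1)$ when $\eta$ has finite variance, $\eta\leq b$ almost surely (a.s.), and either $\mmp\{\eta=b\}>0$ or $\mmp\{b-\eta\leq\delta\}\sim\lambda\delta^r$ as $\delta\to0+$. According to the survey in \cite[Table 1]{IK}, Kostohryz \cite{K} has since treated variables bounded from the right with $\mmp\{\eta<-y\}\sim cy^{-p}$, $p\in(1,2)$, for $\alpha>1/p$. Our aim is to cover every distribution bounded from the right for which $S$ exists.

Put $\psi(t):=\log\me[\eee^{t\eta}]$. Our standing assumption is
\begin{equation}\tag{A}\label{A}
\text{the series converges a.s.,}\quad \psi<\infty\text{ on }[0,\infty),\quad \int_1^\infty s^{1-1/\alpha}\psi''(s)\dd s<\infty .
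\end{equation}
If $\eta\leq b$ a.s., then $\int_0^\infty\psi''(s)\dd s\leq b$, so that \eqref{A} asks for nothing but convergence. By Lemma \ref{lem:basic} below,
$$\sigma^2:=\alpha^{-1}\int_0^\infty s^{1-1/\alpha}\psi''(s)\dd s\in(0,\infty).$$
For integer $m\geq0$, put $S_m:=\sum_{k\leq m}k^{-\alpha}\eta_k$,
$$\Lambda_m(t):=\sum_{k>m}\psi(tk^{-\alpha}),\quad I_m(y):=\sup_{t\geq0}(ty-\Lambda_m(t)),\quad Q_m(x):=\me\big[\eee^{-I_m(x-S_m)}\big],$$
and write $\Lambda:=\Lambda_0$, $I:=I_0$. Thus $Q_0=\eee^{-I}$ is the Chernoff bound for the tail of $S$, and $Q_m$ is the Chernoff bound applied conditionally on the first $m$ summands. For $x>0$, let $t(x)$ be the solution to $\Lambda'(t)=x$, and put $N(x):=t(x)^{1/\alpha}$. Finally, let $\beta:=1-1/(2\alpha)$ if $\eta$ is bounded from the right and $\beta:=1/2$ otherwise.

\begin{thm}\label{thm:all}
Assume \eqref{A}. Then $S$ has a continuous density $g$. For any integers $m=m(x)$ with $N(x)^\beta\leq m=o(N(x))$, as $x\to\infty$,
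\begin{equation}\label{eq:all}
\mmp\{S>x\}~\sim~\frac{Q_m(x)}{(2\pi\sigma^2N(x))^{1/2}}.
\end{equation}
Furthermore, $g(x)\sim t(x)\mmp\{S>x\}$.
\end{thm}

One would like to take $m=0$. The next result says when this is allowed. Put
$$\Theta(x):=(2\pi\sigma^2N(x))^{1/2}\eee^{I(x)}\mmp\{S>x\},$$
and recall the classical saddle-point approximation
\begin{equation}\label{eq:classical}
\mmp\{S>x\}~\sim~\frac{\eee^{-I(x)}}{t(x)(2\pi\Lambda''(t(x)))^{1/2}}.
\end{equation}

\begin{thm}\label{thm:saddle}
Assume \eqref{A}.

\noindent (a) $\limsup_{x\to\infty}\Theta(x)=1$. There is a Borel set $\mathcal E$ with ${\rm Leb}(\mathcal E\cap[0,x])=o(x)$ such that $\Theta(x)\to1$ and \eqref{eq:classical} holds as $x\to\infty$ outside $\mathcal E$.

\noindent (b) $\lim_{x\to\infty}\Theta(x)=1$ if, and only if,
\begin{equation}\label{eq:crit}
\lim_{t\to\infty}t^{2-1/\alpha}\Lambda''(t)=\sigma^2 .
\end{equation}

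\noindent (c) Condition \eqref{eq:crit} implies $\psi''(t)=o(t^{1/\alpha-2})$. It holds if $\psi''(t)=o(t^{1/\alpha-2}/\log t)$, and also if $\psi''$ is eventually nonincreasing or regularly varying at $\infty$.
\end{thm}

We turn to closed formulae. Suppose that $b:={\rm ess\,sup}\,\eta<\infty$, and put $F(\delta):=\mmp\{b-\eta\leq\delta\}$ and $\mu(s):=b-\psi'(s)$. Let $\zeta$ be the Riemann zeta function, $\gamma$ Euler's constant and $\{\cdot\}$ the fractional part. Define
$$\tau=\tau(x):=\begin{cases}\big((1-\alpha)(x-b\zeta(\alpha))/(\alpha\sigma^2)\big)^{\alpha/(1-\alpha)},&\alpha<1,\\ \eee^{(x-q)/b},&\alpha=1,\end{cases}$$
$$q:=b\gamma+\int_0^1\frac{\psi'(s)}{s}\dd s-\int_1^\infty\frac{\mu(s)}{s}\dd s,\qquad R(t):=\int_0^\infty\{(t/s)^{1/\alpha}\}\mu(s)\dd s .$$

\begin{thm}\label{thm:explicit}
Assume that the series converges and $b<\infty$. If $\alpha=1$, assume that $q$ is finite (this follows from \eqref{eq:cond}). Then
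\begin{equation}\label{eq:explicit}
\mmp\{S>x\}~\sim~(2\pi\sigma^2\tau^{1/\alpha})^{-1/2}\exp\big(-\alpha\sigma^2\tau^{1/\alpha}+R(\tau)\big),\quad x\to\infty
\end{equation}
if, and only if,
\begin{equation}\label{eq:cond}
\lim_{\delta\to0+}\delta^{1/(2\alpha-1)}\log F(\delta)=0 .
\end{equation}
In this case $g(x)\sim\tau\mmp\{S>x\}$.
\end{thm}

\begin{cor}\label{cor:rv}
Assume that the series converges, $b<\infty$ and $F$ is regularly varying at $0$ of index $r\geq0$. Then
$$\mmp\{S>x\}~\sim~\Big(\frac{(2\pi)^{r\alpha-1}}{\sigma^2\Gamma(1+r)\tau^{1/\alpha}F(1/\tau)}\Big)^{1/2}\exp\big(-\alpha\sigma^2\tau^{1/\alpha}\big),\quad x\to\infty.$$
\end{cor}

\begin{rem}
The cases $F(0)>0$ and $F(\delta)\sim\lambda\delta^r$ give the results of \cite{IW}, with one correction. For $\alpha<1$, Theorem 1.2 in the arXiv version of \cite{IW} and its counterpart for densities contain the further factor $\exp\big(\frac r2((\alpha\sigma^2/(1-\alpha))^{\alpha/(1-\alpha)}-1)\big)$. This factor has to be omitted. Indeed, it changes when $(\eta,x)$ is replaced with $(c\eta,cx)$, while the probability and the rest of the tail formula do not.
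\end{rem}

Our last result shows that neither the conditioning in Theorem \ref{thm:all} nor the exceptional set in Theorem \ref{thm:saddle} can be removed, even for bounded $\eta$.

\begin{thm}\label{thm:example}
For $\kappa>0$, let $\eta=\me[\xi]-\xi$, where $\mmp\{\xi=2^{-j}\}=c_\kappa\exp(-2^{\kappa j})$ for $j\geq1$ and $c_\kappa$ is the normalizing constant.

\noindent (a) $\lim_{x\to\infty}\Theta(x)=1$ if, and only if, $\kappa<1/(2\alpha-1)$.

\noindent (b) If $\kappa\geq4$ and $\rho:=2\kappa/(1+\kappa)-1/\alpha>0$, then $\Theta(x_j)\leq\exp(-c\,t(x_j)^\rho)$ for some $c>0$ and some $x_j\to\infty$, and \eqref{eq:classical} is false.

\noindent (c) If $0<\beta'<1-1/(2\alpha)$ and $\kappa$ is large enough, then \eqref{eq:all} is false for every choice of $m(x)\leq N(x)^{\beta'}$.
\end{thm}

\section{The results in a wider context}

If $\alpha=1$, the integral in \eqref{A} is finite exactly when $\eta$ is bounded from the right, and then $\sigma^2=b$. If $\alpha<1$, Fubini's theorem gives
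$$\int_0^\infty\psi(y^{-\alpha})\dd y=\frac{\alpha^2\sigma^2}{1-\alpha},$$
and $t^{-1/\alpha}\Lambda(t)$ converges to this quantity, finite or not, by monotonicity of $\psi$. Hence, for a convergent series, \eqref{A} is equivalent to $\Lambda(t)=O(t^{1/\alpha})$, that is, to the bound $\mmp\{S>x\}\leq\exp(-cx^{1/(1-\alpha)})$ for some $c>0$ and large $x$. In other words, \eqref{A} describes all distributions which produce a tail of the order found in \cite{IW}. It allows, for instance, $\mmp\{\eta>y\}\sim\exp(-y^p)$ with $p>1/(1-\alpha)$. An extension to regularly varying $\psi''$ was indicated without proof in \cite[Section 2]{IW}. We do not treat the heavier right tails excluded by \eqref{A}.

The study of precise asymptotics for $S$ goes back to Rice \cite{Rice}, who considered random signs and $\alpha=1$. For summable weights the analogous problem concerns small deviations of series of positive variables. There, formulae of type \eqref{eq:classical} were proved by Lifshits \cite{Lifshits}, Rozovskii \cite{Rozovskii} and others, under conditions on the distribution near its endpoint. Exceptional sets like the one in Theorem \ref{thm:saddle} are familiar from Wiman--Valiron theory, in particular from Rosenbloom's probabilistic approach \cite{Rosenbloom}, in which a variance is also controlled through its integral. Results for the different regime $\alpha\to1/2+$ are surveyed in \cite{IK}.

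\section{Outline of the method}

Throughout, for $t>0$,
$$N:=t^{1/\alpha},\quad s_k:=tk^{-\alpha}=(N/k)^\alpha,\quad v(s):=s^2\psi''(s),$$
$T_m:=S-S_m$ and $K_m:=\Lambda-\Lambda_m$. The letters $c,C$ denote positive constants which may change from line to line. As in \cite{IW}, we use the measure $\dd\mmp^{(t)}:=\eee^{tS-\Lambda(t)}\dd\mmp$. Under $\mmp^{(t)}$ the $\eta_k$ are independent, and the law of $\eta_k$ is that of $\eta$ tilted by $\eee^{s_k\eta}$. The variable $tT_m$ has mean $t\Lambda_m'(t)$ and variance $t^2\Lambda_m''(t)=\sum_{k>m}v(s_k)$.

Put $G_m(y):=I_m(y)-ty+\Lambda_m(t)\geq0$. Directly from the definitions, for all $t,u>0$,
\begin{equation}\label{eq:G}
Q_m(x)=\eee^{\Lambda(t)-tx}\me^{(t)}\big[\eee^{-G_m(x-S_m)}\big],\qquad G_m(\Lambda_m'(u))=\int_t^u(s-t)\Lambda_m''(s)\dd s .
\end{equation}
Also,
$$\me\big[\eee^{-I_{m+1}(y-(m+1)^{-\alpha}\eta)}\big]\leq\inf_{t\geq0}\eee^{\Lambda_m(t)-ty}=\eee^{-I_m(y)},$$
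whence $\mmp\{S>x\}\leq Q_{m+1}(x)\leq Q_m(x)$.

Call integers $n=n(t)$ \emph{admissible} if $n=o(N)$ and $\liminf n/N^\beta>0$ as $t\to\infty$. Limit statements are proved along arbitrary sequences $(t,n)$. Therefore they hold uniformly when $t$ is replaced with $u\in[t/2,2t]$ and $n$ is kept.

\medskip
\noindent{\sc Step 1}. Without any information on $\psi''$ beyond \eqref{A}, we show that $tT_n$ has variance $\sim\sigma^2N$ for admissible $n$ (Proposition \ref{prop:var}).

\noindent{\sc Step 2}. The variance of $tS_n$ may be much larger than $N$. Its integral in $t$, however, is always small (Proposition \ref{prop:head}).

\noindent{\sc Step 3}. We prove a local limit theorem in which $T_n$ is replaced with a Gaussian variable and $S_n$ is left untouched (Proposition \ref{prop:local}). The Fourier bound needed here follows an idea of \cite{IW}.

\noindent{\sc Step 4}. We show that the Gaussian approximation of the whole sum forces $S_n$ to be negligible in mean square (Proposition \ref{prop:crit}). This gives the necessity statements.

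\section{Preparation for the proofs}

\subsection{Two facts about exponential families}

\begin{lemma}\label{lem:var}
Let $K(w)=\log\me[\eee^{wX}]$ be finite in a neighborhood of $[s-h,s+h]$, and put $\Delta:=K'(s+h)-K'(s-h)$. Then $K''(s)\leq4(\Delta/h+\Delta^2)$.
\end{lemma}
\begin{proof}
For $|w|\leq h$, convexity gives $K(s+w)-K(s)-wK'(s)\leq|w|\Delta$. Hence, under the law tilted by $\eee^{sX}$,
$$1+w^2K''(s)/2\leq\me[\cosh(w(X-K'(s)))]\leq\eee^{|w|\Delta}.$$
Take $w=\min(h,1/\Delta)$ and use $\eee^y\leq1+2y$ on $[0,1]$.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $X=X_j$ be random variables with $\me[\eee^{2|X|}]<\infty$, and let $\mmp_w$ be the law tilted by $\eee^{wX}$. Assume that $X\to0$ in $\mmp_0$-probability as $j\to\infty$. Assume also that for every sequence $w=w_j\in[-1,1]$ there are constants $a=a_j$ such that $X-a\to0$ in $\mmp_w$-probability. Then $\me_0[X^2]\to0$.
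\end{lemma}
\begin{proof}
Fix $\delta>0$. The function $p(w):=\mmp_w\{|X|>\delta\}$ is continuous, and $p(0)\to0$. Suppose that $p(w)=1/2$ for some $w=w_j\in[-1,1]$ along a subsequence. Then $|a|\to\delta$, so that $A:=\{\delta/2<|X|<2\delta\}$ satisfies $\mmp_w(A)\to1$. This is impossible because, with $A':=\{|X|\leq\delta/2\}$,
$$\mmp_w(A)/\mmp_w(A')\leq\eee^{3\delta}\mmp_0(A)/\mmp_0(A')\to0.$$
Thus $p(\pm1)<1/2$ eventually. Since $\delta$ is arbitrary, the constants $a$ corresponding to $w=\pm1$ tend to $0$, whence $p(\pm1)\to0$. Now $(1-p(\pm1))\me_0[\eee^{\pm X}]\leq\eee^\delta$. Letting $\delta\to0$ we obtain $\me_0[\cosh X]\to1$, and the claim follows.
\end{proof}

\subsection{Auxiliary results}

\begin{lemma}\label{lem:basic}
Let the series converge and $\psi<\infty$ on $[0,\infty)$. Then $\Lambda_m(t)=\log\me[\eee^{tT_m}]<\infty$ for $t\geq0$, and the series for $\Lambda_m$ may be differentiated termwise on $(0,\infty)$. The function $\Lambda'$ increases from $0$ to $\infty$, and $\int_0^1s^{1-1/\alpha}\psi''(s)\dd s<\infty$.
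\end{lemma}
\begin{proof}
Fix $t>0$ and put $X_k:=s_k\eta_k$. Then
$$0\leq\me[\eee^{X_k}]-1\leq\me[X_k;|X_k|\leq1]+\me[X_k^2;|X_k|\leq1]+s_k^2\,\me[\eta^2\eee^{t\eta};\eta>0].$$
The right-hand side is the term of a convergent series, by the three-series theorem and $(\me|X_k|)^2=O(k^{-2\alpha})$. So $\Lambda(t)<\infty$ for all $t\geq0$. By uniform integrability and Vitali's theorem, $\me[\eee^{z(S_n-S_m)}]\to\me[\eee^{zT_m}]$ locally uniformly in ${\rm Re}\,z>0$. This proves the first two claims. The third follows from $\psi'(0+)=0$, $\psi''>0$ and $\sum k^{-\alpha}=\infty$. Finally, $\Lambda(1)<\infty$ entails $\int_0^1u^{-1-1/\alpha}\psi(u)\dd u<\infty$, and it remains to use $\psi(u)\geq(u/2)\int_{u/4}^{u/2}\psi''(s)\dd s$.
\end{proof}

\begin{lemma}\label{lem:char}
There is $c>0$ such that, for $t\geq1$, $m\leq N$ and $w\in\mr$,
$$\big|\me^{(t)}[\exp(\ii wtT_m/N^{1/2})]\big|\leq\exp(-c\min(w^2,|w|)).$$
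\end{lemma}
\begin{proof}
Choose $A$ such that $\me[(\eta_1-\eta_2)^2;|\eta_1|,|\eta_2|\leq A]>0$. Let $\phi_s$ be the characteristic function of $\eta$ tilted by $\eee^{s\eta}$. For $s\in[0,1]$ and $|z|\leq1/A$, the inequality $1-\cos y\geq y^2/4$ for $|y|\leq2$ gives
$$1-|\phi_s(z)|^2=\eee^{-2\psi(s)}\me\big[\eee^{s(\eta_1+\eta_2)}(1-\cos z(\eta_1-\eta_2))\big]\geq cz^2 .$$
Put $u:=w/N^{1/2}$ and $M:=N\max(1,A|u|)^{1/\alpha}$. If $k>M$, then $k>m$, $s_k\leq1$ and $|u|s_k\leq1/A$. Hence the modulus in question is at most $\exp(-cu^2\sum_{k>M}s_k^2)$. Here
$$u^2\sum_{k>M}s_k^2\geq cu^2N^{2\alpha}M^{1-2\alpha}\geq c\min(w^2,N^{1-1/(2\alpha)}|w|^{1/\alpha})\geq c\min(w^2,|w|).\qedhere$$
\end{proof}

By Fourier inversion, $T_m$ has a bounded continuous density under $\mmp^{(t)}$ for large $t$. Undoing the tilt, we see that $T_m$ has a continuous density $g_m$ under $\mmp$, and that $g:=g_0$ satisfies $g(x)=\me[g_m(x-S_m)]$ for all $x$.

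\section{Proofs of Theorems \ref{thm:all} and \ref{thm:saddle}}

The four steps correspond to the following propositions, in which \eqref{A} is assumed and $t\to\infty$.

\begin{assertion}\label{prop:var}
If $n$ is admissible, then $t^2\Lambda_n''(t)\sim\sigma^2N$. If $b<\infty$ and $\mu(s)=o(s^{1/(2\alpha)-1})$ as $s\to\infty$, then this also holds for $n=0$.
\end{assertion}

\begin{assertion}\label{prop:head}
If $n=o(N)$, then $K_n'(2t)-K_n'(t/2)=o(N/t)$, and $t(S_n-K_n'(t))/N\to0$ in $\mmp^{(t)}$-probability.
\end{assertion}

\begin{assertion}\label{prop:local}
Let $n$ be admissible and $0\leq m\leq n$. Put
$$H:=tN^{-1/2}\big(S_n-S_m-\me^{(t)}[S_n-S_m]\big),\qquad z:=tN^{-1/2}(y-\Lambda_m'(t)).$$
Then, uniformly in $y\in\mr$, each of $\mmp\{T_m>y\}$ and $g_m(y)/t$ equals
$$\frac{\eee^{\Lambda_m(t)-ty}}{(2\pi\sigma^2N)^{1/2}}\Big(\me^{(t)}\big[\eee^{-(H-z)^2/(2\sigma^2)}\big]+o(1)\Big).$$
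\end{assertion}

\begin{assertion}\label{prop:crit}
Let $y=y(t)$ be any function. Then
\begin{equation}\label{eq:gauss}
\mmp\{S>y\}~\sim~(2\pi\sigma^2N)^{-1/2}\eee^{\Lambda(t)-ty}
\end{equation}
if, and only if, \eqref{eq:crit} holds and $t(y-\Lambda'(t))=o(N^{1/2})$.
\end{assertion}

We first deduce the theorems.

\begin{proof}[Proof of Theorem \ref{thm:all}]
Put $t=t(x)$, $Y:=x-S_m$ and $D:=(2\pi\sigma^2N)^{1/2}$. By Proposition \ref{prop:var}, $\Lambda_m''\asymp N/t^2$ on $[t/2,2t]$. Fix $\delta\in(0,1/2)$ and let $J:=[\Lambda_m'((1-\delta)t),\Lambda_m'((1+\delta)t)]$.

If $y=\Lambda_m'(u)\in J$, apply Proposition \ref{prop:local} at $u$ with $n=m$, so that $H=z=0$. Uniformly in $y\in J$,
\begin{equation}\label{eq:inside}
\mmp\{T_m>y\}\ \text{ and }\ g_m(y)/t\quad\text{equal}\quad(1+O(\delta)+o(1))\eee^{-I_m(y)}/D .
\end{equation}
If $y\notin J$, let $u=(1\pm\delta)t$ correspond to the endpoint of $J$ nearest to $y$. Then
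$$uy-\Lambda_m(u)-ty+\Lambda_m(t)\geq\int_t^u(s-t)\Lambda_m''(s)\dd s\geq c\delta^2N.$$
Each of $\eee^{-I_m(y)}$, $\mmp\{T_m>y\}$ and $g_m(y)/t$ is at most $C\eee^{\Lambda_m(u)-uy}$; for the last one use Proposition \ref{prop:local}. Since $\me[\eee^{\Lambda_m(t)-tY}]=\eee^{-I(x)}$, the event $\{Y\notin J\}$ contributes $O(\eee^{-I(x)-c\delta^2N})$ to each of $Q_m(x)$, $\mmp\{S>x\}$ and $g(x)/t$.

This contribution is negligible. Indeed, $Y-\Lambda_m'(t)=K_m'(t)-S_m$. By Proposition \ref{prop:head}, for each $\varepsilon\in(0,1/2)$, with $\mmp^{(t)}$-probability tending to $1$ we have $Y=\Lambda_m'(u)$ for some $u$ with $|u-t|\leq\varepsilon t$. On this event $G_m(Y)\leq C\varepsilon^2N$ by \eqref{eq:G}. Hence $Q_m(x)\geq\eee^{-I(x)-o(N)}$.

Integrating \eqref{eq:inside} against the law of $Y$ now shows that both $\mmp\{S>x\}$ and $g(x)/t$ equal $(1+O(\delta)+o(1))Q_m(x)/D$. Let $\delta\to0$.
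\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:saddle}]
(a) Let $t=t(x)$, $n=n(t):=\lceil N^{1/2}\rceil$ and $e(x):=t^2\Lambda''(t)/N-\sigma^2$. Propositions \ref{prop:local} (with $m=0$) and \ref{prop:var} give
$$\Theta(x)=\me^{(t)}\big[\eee^{-H^2/(2\sigma^2)}\big]+o(1),\qquad\me^{(t)}[H^2]=e(x)+o(1).$$
So $\limsup\Theta\leq1$ and $\liminf e\geq0$. Both claimed asymptotics hold along any set on which $e(x)\to0$.

Fix $\delta>0$ and put $E_\delta:=\{x:e(x)>\delta\}$. Let $T:=2^j$, $n:=n(T)$ and $B_j:=[\Lambda'(T),\Lambda'(2T)]$. By Propositions \ref{prop:var} and \ref{prop:head}, ${\rm Leb}(B_j)\asymp T^{1/\alpha-1}$. For large $j$ we have $\Lambda_n''(t)\leq(\sigma^2+\delta/2)t^{1/\alpha-2}$ on $[T,2T]$. Hence $\Lambda''(t)\leq C_\delta K_n''(t)$ whenever $t\in[T,2T]$ and $\Lambda'(t)\in E_\delta$. The substitution $x=\Lambda'(t)$ gives
$${\rm Leb}(E_\delta\cap B_j)\leq C_\delta(K_n'(2T)-K_n'(T))=o({\rm Leb}(B_j)).$$
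As ${\rm Leb}(B_{j+1})=O({\rm Leb}(B_j))$, the set $E_\delta$ has density zero. Choose $x_i\uparrow\infty$ with ${\rm Leb}(E_{1/i}\cap[0,x])\leq x/i$ for $x\geq x_i$, and put $\mathcal E:=\bigcup_i\big(E_{1/i}\cap[x_i,x_{i+1})\big)$.

(b) This is Proposition \ref{prop:crit} with $y=\Lambda'(t)$.

(c) By Proposition \ref{prop:var}, \eqref{eq:crit} is equivalent to $\sum_{k\leq n}v(s_k)=o(N)$, where $n=\lceil N^{1/2}\rceil$. The term $k=1$ gives the necessary condition. For $k\leq n$ we have $s_k\geq ct^{1/2}$. Under the first sufficient condition, therefore, $v(s_k)=o(N/(k\log t))$ uniformly in $k\leq n$, and the sum is $o(N)$. Under either of the other two, $v(s)\leq Cv(s')$ for large $s$ and $s'\in[s/2,s]$. The sum is then at most $CN\int_0^{(n+1)/N}v(y^{-\alpha})\dd y$, which is $o(N)$ because $\int_0^\infty v(y^{-\alpha})\dd y=\sigma^2$.
\end{proof}

\subsection{Proofs of Propositions \ref{prop:var} and \ref{prop:head}}

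Put $\omega(a):=\int_a^\infty s^{1-1/\alpha}\psi''(s)\dd s$, so that $\omega(a)\to0$ as $a\to\infty$.

\begin{proof}[Proof of Proposition \ref{prop:var}]
For $0<s\leq s'\leq1$,
$$\psi''(s')\leq\me[\eta^2\eee^{s'\eta}]\leq\me[\eta^2\eee^\eta;\eta>0]+\me[\eta^2\eee^{s\eta}]\leq C(1+\psi''(s)).$$
Thus $v(s_k)\leq C(y^{-2\alpha}+v(y^{-\alpha}))$ for $k\geq N$ and $y\in[k/N,(k+1)/N]$. This integrable bound controls the tail of the Riemann sums. Hence, for each $\varepsilon\in(0,1)$,
$$N^{-1}\sum_{k>\varepsilon N}v(s_k)\to\int_\varepsilon^\infty v(y^{-\alpha})\dd y .$$
The limit tends to $\sigma^2$ as $\varepsilon\to0$. It remains to show that
\begin{equation}\label{eq:small}
\lim_{\varepsilon\to0}\limsup_{t\to\infty}N^{-1}\sum_{n<k\leq\varepsilon N}v(s_k)=0 .
\end{equation}

Put $a:=\varepsilon^{-\alpha}/2$, $h_k:=s_k/(4k)$, $J_k:=[s_k-h_k,s_k+h_k]$ and $\Delta_k:=\int_{J_k}\psi''(s)\dd s$. With $s_0:=\infty$ we have $h_k\leq s_k-s_{k+1}\leq s_{k-1}-s_k$. So almost every point lies in at most two of the $J_k$. Also, $J_k\subset[s_k/2,2s_k]$, and $J_k\subset[a,\infty)$ for $k\leq\varepsilon N$. Therefore the numbers $w_k:=s_k^{1-1/\alpha}\Delta_k=ks_k\Delta_k/N$ satisfy $\sum_{k\leq\varepsilon N}w_k\leq4\omega(a)$. By Lemma \ref{lem:var}, $v(s_k)\leq16Nw_k+4(s_k\Delta_k)^2$, whence
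$$\sum_{n<k\leq\varepsilon N}v(s_k)\leq64N\omega(a)+4\Sigma,\qquad\Sigma:=\sum_{n<k\leq\varepsilon N}(s_k\Delta_k)^2 .$$
We bound $\Sigma$ in each of the three cases.

If $n\geq cN^{1/2}$, then $\Sigma\leq(N/n)^2(\sum_{k\leq\varepsilon N}w_k)^2\leq CN\omega(a)^2$.

If $b<\infty$ and $n\geq cN^{1-1/(2\alpha)}$, then $\Sigma\leq s_n^2(\sum_{k\leq\varepsilon N}\Delta_k)^2\leq CN\mu(a)^2$.

If $n=0$, put $\omega^*(a):=\sup_{s\geq a/2}s^{1-1/(2\alpha)}\mu(s)$, which tends to $0$ by assumption. For $2^j\leq\varepsilon N$,
$$\sum_{2^j\leq k<2^{j+1}}s_k\Delta_k\leq2s_{2^j}\mu(s_{2^j}/4)\leq C\omega^*(a)(N2^{-j})^{1/2}.$$
Squaring and summing over $j$ gives $\Sigma\leq CN\omega^*(a)^2$.

In each case \eqref{eq:small} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:head}]
We may assume $n\geq1$. There are at most $N(2/s)^{1/\alpha}$ indices $k$ with $s_k\geq s/2$. Hence
$$t\big(K_n'(2t)-K_n'(t/2)\big)=\sum_{k\leq n}s_k\int_{s_k/2}^{2s_k}\psi''(s)\dd s\leq8N\omega(s_n/2)=o(N).$$
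By convexity, $\log\me^{(t)}[\exp(\pm(t/2)(S_n-K_n'(t)))]$ is at most half of the left-hand side. Markov's inequality completes the proof.
\end{proof}

\subsection{Proofs of Propositions \ref{prop:local} and \ref{prop:crit}}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Put $B:=tN^{-1/2}(T_n-\Lambda_n'(t))$. For fixed $w\in\mr$, Taylor's formula and Proposition \ref{prop:var} give, for some $u\sim t$,
$$\log\me^{(t)}[\eee^{wB}]=\frac{w^2t^2}{2N}\Lambda_n''(u)\to\frac{\sigma^2w^2}{2}.$$
So $B$ converges in law to the centered normal distribution with variance $\sigma^2$, whose density we denote by $\varphi$. By Lemma \ref{lem:char} the characteristic functions converge in $L^1(\mr)$. Hence the density of $B$ converges to $\varphi$ uniformly. Since $B$ and $H$ are independent, the $\mmp^{(t)}$-density $f$ of $tN^{-1/2}(T_m-y)=B+H-z$ satisfies
$$f(a)=\me^{(t)}[\varphi(a+z-H)]+o(1)$$
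uniformly in $a$ and $y$. It remains to note that $\varphi$ is Lipschitz and that
\begin{align*}
N^{1/2}\eee^{ty-\Lambda_m(t)}g_m(y)/t&=f(0),\\
N^{1/2}\eee^{ty-\Lambda_m(t)}\mmp\{T_m>y\}&=\int_0^\infty\eee^{-a}f(aN^{-1/2})\dd a .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
Use Proposition \ref{prop:local} with $m=0$ and $n=\lceil N^{1/2}\rceil$. It shows that \eqref{eq:gauss} is equivalent to $X:=H-z\to0$ in $\mmp^{(t)}$-probability. By Proposition \ref{prop:var},
$$\me^{(t)}[X^2]=t^2\Lambda''(t)/N-\sigma^2+z^2+o(1),\qquad\liminf t^2\Lambda''(t)/N\geq\sigma^2.$$
So the two stated conditions are together equivalent to $\me^{(t)}[X^2]\to0$. This proves sufficiency.

Conversely, assume \eqref{eq:gauss}. Tilting the $\mmp^{(t)}$-law of $X$ by $\eee^{wX}$, $|w|\leq1$, gives its law under $\mmp^{(u)}$, where $u:=t(1+wN^{-1/2})$. Apply \eqref{eq:gauss} and Proposition \ref{prop:local} at $u$, with the same $n$. They show that $X-a\to0$ in $\mmp^{(u)}$-probability for suitable constants $a$. By Lemma \ref{lem:conc}, $\me^{(t)}[X^2]\to0$.
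\end{proof}

\section{Proofs of Theorem \ref{thm:explicit} and Corollary \ref{cor:rv}}

Put $L(t):=\log\me[\eee^{-t(b-\eta)}]=-\int_0^t\mu(s)\dd s$. The function $\mu$ decreases to $0$, and $\mu'=-\psi''$.

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
We first check that \eqref{eq:cond} is equivalent to
\begin{equation}\label{eq:mu}
\mu(t)=o(t^{1/(2\alpha)-1}),\quad t\to\infty.
\end{equation}
By monotonicity, \eqref{eq:mu} is equivalent to $L(t)=o(t^{1/(2\alpha)})$. Now use
$$\eee^{-t\delta}F(\delta)\leq\eee^{L(t)}\leq F(\delta)+\eee^{-t\delta}.$$
The first inequality with $\delta=\varepsilon t^{1/(2\alpha)-1}$ and $\varepsilon$ arbitrarily small gives one implication. The second with $t=\delta^{-2\alpha/(2\alpha-1)}$ gives the other. In particular, for $\alpha=1$, \eqref{eq:cond} makes $q$ finite.

Next, $\Lambda(t)=\sum_k\int_0^{s_k}\psi'(s)\dd s=\int_0^\infty\lfloor(t/s)^{1/\alpha}\rfloor\psi'(s)\dd s$. If $\alpha<1$, we use
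$$\int_0^\infty s^{-1/\alpha}\psi'(s)\dd s=\frac{\alpha^2\sigma^2}{1-\alpha},\qquad\int_0^\infty\{(t/s)^{1/\alpha}\}\dd s=\alpha t\int_0^\infty\frac{\{y\}}{y^{1+\alpha}}\dd y=-\zeta(\alpha)t .$$
If $\alpha=1$, we use
$$\int_0^t\frac{\psi'(s)}{s}\dd s=b\log t+q-b\gamma+\int_t^\infty\frac{\mu(s)}{s}\dd s,\qquad\int_0^t\{t/s\}\dd s=(1-\gamma)t .$$
In both cases we obtain the exact identity $\Lambda=\Lambda^\circ+R$, where
$$\Lambda^\circ(t):=\begin{cases}\alpha^2\sigma^2t^{1/\alpha}/(1-\alpha)+b\zeta(\alpha)t,&\alpha<1,\\ bt\log t+(q-b)t,&\alpha=1.\end{cases}$$
The function $y(t):=(\Lambda^\circ)'(t)$ is inverse to $\tau$, and $\Lambda^\circ(t)-ty(t)=-\alpha\sigma^2t^{1/\alpha}$. Thus \eqref{eq:explicit} is \eqref{eq:gauss} for this $y$. By Proposition \ref{prop:crit}, it holds if, and only if, \eqref{eq:crit} holds and
\begin{equation}\label{eq:R}
tR'(t)=o(t^{1/(2\alpha)}).
\end{equation}

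Assume \eqref{eq:mu}. Then \eqref{eq:crit} holds by Proposition \ref{prop:var}. Write $R(t)=\int_0^\infty\{z^{-1/\alpha}\}t\mu(tz)\dd z$ and put
$$R^*(t):=\int_0^\infty\min(1,(t/s)^{1/\alpha})\mu(s)\dd s.$$
We have $\int_0^\infty\min(s,t)\psi''(s)\dd s=\int_0^t\mu(s)\dd s\leq R^*(t)$, and therefore
$$\int_0^\infty\{z^{-1/\alpha}\}\Big|\frac{\partial}{\partial t}(t\mu(tz))\Big|\dd z\leq\frac1t\int_0^\infty\min(1,(t/s)^{1/\alpha})(\mu(s)+s\psi''(s))\dd s\leq\frac{2R^*(t)}{t}.$$
By Fubini's theorem and continuity of $R'$ and $R^*$, we get $t|R'(t)|\leq2R^*(t)$. This is $o(t^{1/(2\alpha)})$ by \eqref{eq:mu}, so \eqref{eq:explicit} holds. The claim about $g$ then follows from Proposition \ref{prop:local}.

Conversely, \eqref{eq:R} implies $R(t)=o(t^{1/(2\alpha)})$. Since
$$R(t)\geq\int_t^{2t}(t/s)^{1/\alpha}\mu(s)\dd s\geq t\mu(2t)/4,$$
we obtain \eqref{eq:mu}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rv}]
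Condition \eqref{eq:cond} holds because $\log F(\delta)=O(\log(1/\delta))$. By Karamata's theorem \cite[Theorem 1.7.1$'$]{BGT}, $\eee^{L(t)}\sim\Gamma(1+r)F(1/t)$. It therefore suffices to prove that
$$R(t)+L(t)/2\to(r\alpha/2)\log(2\pi).$$
We have $L(\lambda s)-L(s)\to-r\log\lambda$ for $\lambda>0$, and $L$ is convex. Hence $h(s):=s\mu(s)\to r$, and $h$ is bounded. Also,
$$v(s)\leq\eee^{-L(s)}\me[(s(b-\eta))^2\eee^{-s(b-\eta)}]\leq C\eee^{L(s/2)-L(s)}\leq C,$$
so that $sh'(s)=h(s)-v(s)$ is bounded. The substitution $s=ty^{-\alpha}$ gives
$$R(t)+\frac{L(t)}2=\alpha\int_0^1h(ty^{-\alpha})\dd y+\alpha\int_1^\infty\Big(\{y\}-\frac12\Big)\frac{h(ty^{-\alpha})}{y}\dd y .$$
The function $\{y\}-1/2$ has a bounded primitive, and $|\partial_y(h(ty^{-\alpha})/y)|\leq Cy^{-2}$. Integration by parts shows that the part of the last integral over $[A,\infty)$ is $O(1/A)$, uniformly in $t$. So we may pass to the limit under the integrals. By Stirling's formula, $\int_1^\infty(\{y\}-1/2)y^{-1}\dd y=\frac12\log(2\pi)-1$, which gives the stated limit.
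\end{proof}

\section{Proof of Theorem \ref{thm:example}}

Here $b=\me[\xi]$ and $b-\eta=\xi$. Put $d_j:=2^{-j-1}$ and $t_j:=(2^\kappa-1)2^{\kappa j}/d_j$. Let $p_i(s)$ be the mass of $\xi$ at $2^{-i}$ after tilting by $\eee^{s\eta}$. Then
\begin{equation}\label{eq:ratio}
p_{i+1}(s)/p_i(s)=\exp(d_i(s-t_i)).
\end{equation}
Note that $t_{i+1}\geq2t_i$ and that $t_id_i$ increases. Write $d=d_j$. At $s=t_j$ the ratio \eqref{eq:ratio} equals $1$ for $i=j$. It is at most $\eee^{-t_jd/2}$ for $i>j$ and at least $\eee^{t_jd/2}$ for $i<j$. So the tilted law has equal masses at $d$ and $2d$, and mass $O(\eee^{-t_jd/2})=o(d^2)$ elsewhere. Hence, as $j\to\infty$,
\begin{equation}\label{eq:spike}
\mu(t_j)\sim3d/2,\qquad v(t_j)\sim(t_jd)^2/4\asymp t_j^{2\kappa/(1+\kappa)}.
\end{equation}

\noindent{\sc Proof of} (a). We have $-\log F(\delta)\asymp\delta^{-\kappa}$. If $\kappa<1/(2\alpha-1)$, then \eqref{eq:cond} holds, hence so do \eqref{eq:mu} and, by Proposition \ref{prop:var}, \eqref{eq:crit}. Otherwise $2\kappa/(1+\kappa)\geq1/\alpha$, and \eqref{eq:spike} violates the necessary condition in Theorem \ref{thm:saddle}(c). Now apply Theorem \ref{thm:saddle}(b).

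\medskip
\noindent{\sc Proof of} (b). Let $t=t_j$, $x=x_j:=\Lambda'(t)$ and $\delta\in(0,0.1)$. Put
\begin{align*}
D&:=\Lambda_1'((1+\delta)t)-\Lambda_1'((1-\delta)t)\\
&\phantom{:}=\int_0^\infty\psi''(s)\sum_{k\geq2}k^{-\alpha}\mathbf 1\{(1-\delta)s_k\leq s\leq(1+\delta)s_k\}\dd s .
\end{align*}
Only $s\leq u:=0.8t$ contribute. For given $s$ the sum has at most $1+4\delta(t/s)^{1/\alpha}$ nonzero terms, each at most $s/(0.9t)$. Hence
$$D\leq\frac{C\delta N}{t}+\frac1{0.9t}\int_0^us\psi''(s)\dd s=\frac{C\delta N}{t}+\frac{-L(u)-u\mu(u)}{0.9t}.$$
Keeping only the atom at $2d$ gives $-L(u)\leq2^{\kappa j}+2du+O(1)$. By \eqref{eq:ratio}, $\sum_{i>j}p_i(u)=O(\eee^{-td/5})$, whence $u\mu(u)\geq2du-o(1)$. Since $\kappa\geq4$, we have $2^{\kappa j}\leq td/15$. Thus
$$D\leq C\delta N/t+d/13+O(1/t).$$
Take $\delta:=c\,td/N$ with a small constant $c$. Then $\delta\to0$, and $D\leq d/6$ for large $j$.

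Put $Y:=x-\eta_1$. By \eqref{eq:spike}, and because $\xi$ takes no values in $(d,2d)$, we have $|Y-\Lambda_1'(t)|=|\psi'(t)-\eta_1|\geq d/3$ a.s. Test the supremum defining $I_1(Y)$ at $(1\pm\delta)t$, with the sign of $Y-\Lambda_1'(t)$. This gives
$$G_1(Y)\geq\delta t(d/3-D)\geq c(td)^2/N\geq ct^\rho .$$
By \eqref{eq:G}, $\mmp\{S>x\}\leq Q_1(x)\leq\exp(-I(x)-ct^\rho)$, which proves the bound on $\Theta(x_j)$. As $\eta$ is bounded, so is $\Lambda''$, and \eqref{eq:classical} fails along $(x_j)$.

\medskip
\noindent{\sc Proof of} (c). Choose $\kappa$ such that $2\alpha(1-\beta')\kappa/(1+\kappa)>1$. Put
$$M:=\big\lceil(8t_j^{\beta'/\alpha})^{1/(1-\beta')}\big\rceil,\qquad t:=t_j(M+1)^\alpha .$$
Then $(4N)^{\beta'}\leq M=o(N)$, $t_j\asymp N^{\alpha(1-\beta')}$ and $s_{M+1}=t_j$. By \eqref{eq:spike},
\begin{equation}\label{eq:big}
t^2\Lambda_M''(t)/N\geq v(t_j)/N\to\infty .
\end{equation}
Suppose that \eqref{eq:all} holds with some $m(x)\leq N(x)^{\beta'}$. For $x\in W:=[\Lambda'(t/2),\Lambda'(2t)]$ we have $m(x)\leq M$, whence $Q_M(x)\leq Q_{m(x)}(x)\leq CN^{1/2}\mmp\{S>x\}$. Using \eqref{eq:G} and $\int_\mr\eee^{tx}\mmp\{S>x\}\dd x=\eee^{\Lambda(t)}/t$, we obtain
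\begin{equation}\label{eq:upper}
\me^{(t)}\Big[\int_W\eee^{-G_M(x-S_M)}\dd x\Big]\leq CN^{1/2}/t .
\end{equation}

Put $h:=\Lambda_M''(t)^{-1/2}=o(t)$. By Lemma \ref{lem:var}, the interval $[\Lambda_M'(t-h),\Lambda_M'(t+h)]$ has length at least $1/(5h)$. Choose a subinterval $J$ which contains $\Lambda_M'(t)$ and has length $\min(1/(5h),N^{2/3}/t)$. By \eqref{eq:G}, $G_M\leq1/5$ on $J$. By Proposition \ref{prop:var}, $W$ contains the $cN/t$-neighborhood of $\Lambda'(t)$. Proposition \ref{prop:head} then gives $\mmp^{(t)}\{S_M+J\subset W\}\to1$. So the left-hand side of \eqref{eq:upper} is at least $c\,{\rm Leb}(J)$. But $t\,{\rm Leb}(J)/N^{1/2}\to\infty$ by \eqref{eq:big}, a contradiction. \qed

\begin{thebibliography}{9}

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular variation}. Cambridge University Press, 1989.

\bibitem{IK} A. Iksanov and R. Kostohryz, \emph{Laws of the iterated logarithm for random Dirichlet series with general weights}. Preprint (2026), arXiv:2608.21255.

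\bibitem{IW} A. Iksanov and V. Wachtel, \emph{Precise tail behaviour of some Dirichlet series}. J. Theoret. Probab. \textbf{37} (2024); arXiv:2310.10097.

\bibitem{K} R. Kostohryz, \emph{Precise tail behavior of some random Dirichlet series with summands having an infinite second moment}. 2026, cited after \cite{IK}.

\bibitem{Lifshits} M.~A. Lifshits, \emph{On the lower tail probabilities of some random series}. Ann. Probab. \textbf{25} (1997), 424--442.

\bibitem{Rice} S.~O. Rice, \emph{Distribution of $\sum a_n/n$, $a_n$ randomly equal to $\pm1$}. Bell System Tech. J. \textbf{52} (1973), 1097--1103.

\bibitem{Rosenbloom} P.~C. Rosenbloom, \emph{Probability and entire functions}. In: Studies in Mathematical Analysis and Related Topics, Stanford University Press, 1962, 325--332.

\bibitem{Rozovskii} L.~V. Rozovskii, \emph{Small deviation probabilities for a weighted sum of independent positive random variables with common distribution function that can decrease at zero fast enough}. Theory Probab. Appl. \textbf{63} (2018), 155--163.

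\end{thebibliography}
\end{document}
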